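# A short proof of the tensor product theorem for completely reducible SL₂-homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNinch and Testerman proved that a homomorphism from SL₂ to a strongly standard reductive group $G$, with geometrically $G$-completely reducible image, is uniquely a product of Frobenius twists of commuting optimal homomorphisms. We give a short proof, valid over every field and uniform in the characteristic. We split the homomorphism inside the normalizer of the image of its differential, and then check that the first factor is optimal. No theorem about optimal homomorphisms is used.

## 1. The theorem

Let $K$ be a field of characteristic $p>0$ with algebraic closure $k$. Let $G$ be a connected reductive $K$-group, and put $\mathfrak g=\operatorname{Lie}G_k$.

Write $e,f,h=[e,f]$ for the standard basis of $\mathfrak{sl}_2$, and $F$ for the Frobenius endomorphism of $\mathrm{SL}_2$. Identify the diagonal torus $T\subset \mathrm{SL}_2$ with $\mathbf G_m$ by $t\mapsto\operatorname{diag}(t,t^{-1})$. For a cocharacter $\gamma$ of $G_k$, let $\mathfrak g(\gamma;i)$ be the weight space of weight $i$. Let $P(\gamma)$ be the parabolic subgroup with Lie algebra $\mathfrak g(\gamma;\ge0)$ defined by $\gamma$.

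A subgroup of $G_k$ is *$G$-completely reducible* ($G$-cr) if, whenever it lies in a parabolic subgroup, it lies in a Levi subgroup of that parabolic. It is *$G$-irreducible* if it lies in no proper parabolic subgroup [Se].

A cocharacter $\lambda$ of $G_k$ is *associated* with a nilpotent element $X\in\mathfrak g$ if

* $X\in\mathfrak g(\lambda;2)$, and
* $\lambda$ takes values in the derived group $(L,L)$ of a Levi subgroup $L$ in which $X$ is distinguished.

Here "distinguished" means that $X\in\operatorname{Lie}L$ and every torus of $C_L(X)$ is central in $L$. Equivalently, $L=C_G(S)$ for a maximal torus $S$ of $C_G(X)$.

A homomorphism $\phi:\mathrm{SL}_2\to G$ is *optimal* if, over $k$, the cocharacter $\phi|_T$ is associated with $d\phi(e)$. The trivial homomorphism is optimal. Two homomorphisms *commute* if their images centralize each other.

We assume:

> **(H)** The prime $p$ is good for $G$, and the scheme-theoretic centralizer of each nilpotent $X\in\mathfrak g$ is smooth.

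This holds for $\mathrm{GL}_n$ and for semisimple groups in very good characteristic [SS, I.5]. More generally, it holds for all strongly standard groups in the sense of [MT]; see §6.

**Theorem.** *Assume* (H). *Let $\Phi:\mathrm{SL}_2\to G$ be a $K$-homomorphism whose image is $G$-cr over $k$. Then there is a unique sequence $(\phi_n)_{n\ge0}$ of pairwise commuting optimal $K$-homomorphisms $\mathrm{SL}_2\to G$, almost all trivial, such that*
$$\Phi=\prod_{n\ge0}\phi_n\circ F^n. \tag{1}$$

Deleting the trivial factors gives the formulation of [MT], with exponents $n_0<\dots<n_r$.

### Previous proofs

Liebeck and Seitz [LS] proved the theorem for $K=k$ and $G$ simple, and also treated source groups of higher rank. They use Steinberg's tensor product theorem for classical $G$, and detailed knowledge of maximal subgroups for exceptional $G$.

The general statement is due to McNinch and Testerman [MT], whose proof is the simplest that I know. For $p>2$ it relies on the following results.

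1. The existence, uniqueness and complete reducibility of optimal homomorphisms, and the description of their centralizers. These come from [M2], which uses a tilting theorem of Seitz [Sei].
2. McNinch's theorem that the Lie algebra of a $G$-cr subgroup is $G$-cr [M3].
3. Martin's theorem on normal subgroups of $G$-cr subgroups [Ma].
4. Serre's topological criterion for complete reducibility in the building [Se].

For $p=2$ they give a separate argument using Steinberg's theorem.

### What is new

The proof below uses none of 1–4, does not use Steinberg's theorem, and has no case distinctions. Apart from textbook structure theory, its inputs are the four general facts in §2. The proof in [MT] already depends on all four; Kempf's theory enters it through 2 and 3.

The saving comes from reversing the order of the argument. In [MT] an optimal homomorphism is first supplied by the existence theorem, and is then shown to be a factor of $\Phi$. Here the factor comes directly from the decomposition of a reductive group into simple factors, and is then recognized as optimal. One irreducible subgroup controls every stage of the induction, so we never have to prove that a factor is completely reducible. Uniqueness and rationality both follow from a single conjugation formula. In §6 we also remove the smoothness assumption from (H).

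Several ideas are borrowed. Removing one Frobenius layer at a time is the plan of [MT], and the weight computation in Step 4 below is adapted from [MT, §3.2]. Lemma 1 is a short variant of the use of Kempf's theory in [Ma, M3]. The way we find a rational associated cocharacter in §5 comes from [M1]. All these arguments are given in full.

## 2. Standard facts

**(F1) Kempf's criterion** [Ke, Theorem 3.4 and Corollary 3.5]. Let $V$ be a finite-dimensional $G_k$-module on which the centre acts trivially. If the stabilizer of $v\in V$ lies in no proper parabolic subgroup, then the orbit of $v$ is closed.

**(F2) Associated cocharacters** (Pommerening, Premet; see [Ja, Lemma 5.3 and Proposition 5.9] and [Pr]). Suppose $p$ is good, and work over $k$. Every nilpotent $X$ has an associated cocharacter $\lambda$. Any two are conjugate under $C_G(X)(k)$, and $C_G(X)(k)\subset P(\lambda)$.

In particular, $P(\lambda)$ depends only on $X$. Under (H), taking Lie algebras gives
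$$\ker(\operatorname{ad}X)\subset\mathfrak g(\lambda;\ge0). \tag{2}$$

**(F3) $\mathrm{SL}_2$ is simply connected** [BT, 2.24]. Over any field, a homomorphism from $\mathrm{SL}_2$ to a semisimple group $G_2$ lifts uniquely through any central isogeny $G_1\to G_2$ of semisimple groups.

**(F4) Frobenius.** A homomorphism $\rho:\mathrm{SL}_2\to G$ with $d\rho=0$ has the form $\rho'\circ F$ for a homomorphism $\rho'$. Indeed, $\rho$ kills the Frobenius kernel, and $F$ is the quotient map by that kernel.

We also use two observations about a Levi subgroup $L\subset G_k$. First, a Levi subgroup of $L$ is a Levi subgroup of $G_k$. So a cocharacter associated with $X$ in $L$ is associated with $X$ in $G$. Second, $L$ inherits (H). The prime $p$ is good for $L$, and $C_L(X)$ is smooth because it is the fixed-point scheme of the torus $Z(L)^\circ$ acting on $C_G(X)$.

## 3. Splitting off an optimal factor

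In §§3–4 we take $K=k$, and all subgroups carry their reduced structure.

Throughout this section, $\Gamma\subset G$ is a **$G$-irreducible** subgroup which is a homomorphic image of $\mathrm{SL}_2$.

**Lemma 1.** *Let $W\subset\mathfrak g$ be a $\Gamma$-stable subspace, and let $\gamma$ be a cocharacter with $W\subset\mathfrak g(\gamma;\ge0)$. Then the image of $W$ under the projection $\pi:\mathfrak g\to\mathfrak g(\gamma;0)$ is $G$-conjugate to $W$.*

*Proof.* Take a basis $w_1,\dots,w_d$ of $W$, and put $v=w_1\wedge\dots\wedge w_d\in\bigwedge^d\mathfrak g$. Since $\Gamma$ has no nontrivial characters, it fixes $v$. By (F1) the orbit $Gv$ is closed. Hence
$$\pi(w_1)\wedge\dots\wedge\pi(w_d)=\lim_{t\to0}\gamma(t)v=gv$$
for some $g\in G$. A nonzero decomposable vector determines its subspace, so $\pi(W)=\operatorname{Ad}(g)W$. ∎

**Proposition 2.** *Let $\psi:\mathrm{SL}_2\to G$ be a homomorphism such that $\mathfrak s=d\psi(\mathfrak{sl}_2)$ is $\Gamma$-stable, and put $C=C_G(\mathfrak s)^\circ$. Then $\psi=\phi\cdot\rho$ for homomorphisms $\phi,\rho:\mathrm{SL}_2\to G$ such that*

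* *$\phi$ is optimal and its image centralizes $C$;*
* *$\rho$ takes values in $C$, and $d\rho=0$.*

*Proof.* **Step 1: the group $J=N_G(\mathfrak s)^\circ$ is reductive.** Let $U$ be its unipotent radical. Since $\Gamma\subset J$, the subspace $\operatorname{Lie}U$ is $\Gamma$-stable. The group $U$ lies in the unipotent radical of some Borel subgroup $P(\gamma)$ of $G$, so $\operatorname{Lie}U\subset\mathfrak g(\gamma;>0)$. By Lemma 1, $\operatorname{Lie}U$ is conjugate to $0$. Thus $U=1$.

**Step 2: the factorization.** The group $C$ is connected and normal in $J$. It is therefore the product of a central torus of $J$ and some of the simple factors of $J$. Let $D$ be the product of the remaining simple factors. Then $D$ centralizes $C$, and multiplication $D\times(C,C)\to(J,J)$ is a central isogeny.

The image of $\psi$ is connected and perfect and normalizes $\mathfrak s$, so it lies in $(J,J)$. By (F3) we can write $\psi=\phi\cdot\rho$ with homomorphisms $\phi:\mathrm{SL}_2\to D$ and $\rho:\mathrm{SL}_2\to C$.

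**Step 3: $d\rho=0$.** The group $C$ fixes both $d\psi(e)$ and $d\phi(e)$, hence their difference $d\rho(e)$. But for $t\in T$, the element $\rho(t)\in C$ multiplies $d\rho(e)$ by $t^2$. So $d\rho(e)=0$. Likewise $d\rho(f)=0$, and hence $d\rho=0$.

**Step 4: $\phi$ is optimal.** Put $\lambda=\phi|_T$, and let $X,Y,H$ be the images of $e,f,h$ under $d\phi=d\psi$. They span $\mathfrak s$. Choose a maximal torus $S$ of $C$. The Levi subgroup $M=C_G(S)$ contains the image of $\phi$.

By (F2) there is a cocharacter $\nu$ associated with $X$ in $M$, and hence in $G$. Both $\lambda$ and $\nu$ take values in the stabilizer of the subspace $kX$ in $M$. Conjugation by this stabilizer preserves the property of being associated with $X$. So we may assume that $\lambda$ and $\nu$ take values in a common torus of $M$. It suffices to show that $\mu=\nu-\lambda$ is zero.

The cocharacter $\mu$ fixes $X$, which has weight $2$ for both $\lambda$ and $\nu$. It also fixes $H$, which is tangent to $\lambda(\mathbf G_m)$. Decompose $Y$ under $\mu$:
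$$Y=\sum_j Y_j,\qquad Y_j\in\mathfrak g(\mu;j)\cap\mathfrak g(\lambda;-2)\subset\mathfrak g(\nu;j-2).$$
Comparing $\mu$-weights in $[X,Y]=H$ gives $[X,Y_j]=0$ for $j\ne0$. By (2), applied to $\nu$, we get $Y_j=0$ for $j<0$. Thus $\mathfrak s\subset\mathfrak g(\mu;\ge0)$.

By Lemma 1, $\mathfrak s$ is conjugate to its projection to $\mathfrak g(\mu;0)$. Since $S$ centralizes $\mathfrak s$ and commutes with $\mu$, this projection is centralized by the torus $S\cdot\mu(\mathbf G_m)$. A conjugate of this torus therefore lies in $C$, so its dimension is at most $\dim S$. Hence $\mu$ takes values in $S$, which is central in $M$.

On the other hand, $\lambda$ takes values in $(M,M)$ because $\mathrm{SL}_2$ is perfect, and $\nu$ does so by the definition of "associated". So $\mu$ takes values in the finite group $S\cap(M,M)$. Therefore $\mu=0$. ∎

## 4. Existence over an algebraically closed field

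Let $\Gamma$ be the image of $\Phi$. Choose a Levi subgroup $L\supset\Gamma$ of least dimension, and a parabolic subgroup $P$ of $G$ with Levi subgroup $L$.

Suppose that $\Gamma$ lies in a proper parabolic subgroup $Q$ of $L$. Then $Q\cdot R_u(P)$ is a parabolic subgroup of $G$ whose Levi subgroups have dimension less than $\dim L$. One of them contains $\Gamma$, because $\Gamma$ is $G$-cr. This contradicts the choice of $L$. So $\Gamma$ is $L$-irreducible. By the observations at the end of §2 we may replace $G$ by $L$, and assume that $\Gamma$ is $G$-irreducible.

We construct inductively factorizations
$$\Phi=\Big(\prod_{i<n}\phi_i\circ F^i\Big)\cdot(\psi_n\circ F^n), \tag{3}$$
in which $\phi_0,\dots,\phi_{n-1},\psi_n$ commute pairwise and the $\phi_i$ are optimal. Start with $\psi_0=\Phi$.

Given (3), the subspace $\mathfrak s=d\psi_n(\mathfrak{sl}_2)$ is stable under the image of $\psi_n$ and is centralized by the images of the $\phi_i$. It is therefore $\Gamma$-stable. Proposition 2 and (F4) give
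$$\psi_n=\phi_n\cdot(\psi_{n+1}\circ F),$$
where $\phi_n$ is optimal and centralizes $C=C_G(\mathfrak s)^\circ$, and $\psi_{n+1}$ takes values in $C$. In particular, $\phi_n$ and $\psi_{n+1}$ commute.

For $i<n$, the image of $\phi_i$ also lies in $C$, so $\phi_i$ commutes with $\phi_n$. As it commutes with $\psi_n$, it commutes with $\psi_{n+1}$ too. This gives (3) for $n+1$.

If $\psi_n$ is nontrivial, its image is a simple group with maximal torus $\psi_n(T)$. By (3), for $t\in T$ the element $\Phi(t)$ acts on the Lie algebra of this image as $\psi_n(t^{p^n})$ does. So $\Phi|_T$ has a nonzero weight on $\mathfrak g$ divisible by $p^n$. This is impossible for large $n$. Hence some $\psi_n$ is trivial, and (3) becomes (1). ∎

## 5. Uniqueness and the ground field

Now let $K$ be arbitrary. By §4, $\Phi_k$ has a decomposition (1) over $k$. We show that it is unique and that its factors are defined over $K$.

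For any such decomposition, put $\lambda=\phi_0|_T$. Since $dF=0$, we have $d\phi_0=d\Phi$. So $\lambda$ is associated with the $K$-rational element $X=d\Phi(e)$. Since the other factors commute with $\phi_0$, we have
$$\phi_0(gtg^{-1})=\Phi(g)\,\lambda(t)\,\Phi(g)^{-1}\qquad(g\in\mathrm{SL}_2,\ t\in T). \tag{4}$$
Let $w=\Phi\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in G(K)$ and $P=P(\lambda)$. By (4), $w$ conjugates $\lambda$ to $-\lambda$. Hence
$$wPw^{-1}=P(-\lambda),\qquad P\cap wPw^{-1}=C_G(\lambda). \tag{5}$$
The second equality holds scheme-theoretically, since the two Lie algebras meet in $\mathfrak g(\lambda;0)$.

**Uniqueness.** Let $\lambda'$ come from a second decomposition. By (F2), $\lambda'=x\lambda x^{-1}$ for some $x\in P$, and $P(\lambda')=P$. Then (5) gives $P(-\lambda')=P(-\lambda)$. So $x$ normalizes the parabolic subgroup $P(-\lambda)$, and therefore lies in it. Thus $x\in C_G(\lambda)$ and $\lambda'=\lambda$.

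The conjugates of $T$ are dense in $\mathrm{SL}_2$, so (4) now shows that $\Phi$ determines $\phi_0$. It then determines $\Phi'=\prod_{n\ge0}\phi_{n+1}\circ F^n$, because
$$\Phi'\circ F=\phi_0^{-1}\cdot\Phi. \tag{6}$$
This argument did not use complete reducibility. We may therefore repeat it with $\Phi'$, and so every $\phi_n$ is determined.

**Descent to a separably closed field.** Suppose that $K$ is separably closed. Every smooth affine $K$-group has a maximal torus defined over $K$ [Bo, 18.2]. Such a torus is split, so all its cocharacters are defined over $K$. We apply this twice.

By (H), the group $N=C_G(X)\cdot\Phi(T)$ is a smooth $K$-subgroup of $G$, being the image of $C_G(X)\rtimes T$. It stabilizes $kX$. It contains the image of $\lambda$, since $\lambda(t)\Phi(t)^{-1}$ fixes $X$. Hence some $N(k)$-conjugate $\nu$ of $\lambda$ is defined over $K$. This $\nu$ is associated with $X$, so $P=P(\nu)$ is defined over $K$.

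By (5), the reductive group $C_G(\lambda)$ is then defined over $K$. The image of $\lambda$ is central in this group, so it lies in each of its maximal tori. Therefore $\lambda$ is defined over $K$.

Now let $a:Z\to Z'$ be a dominant $K$-morphism of smooth affine $K$-varieties, and let $b:Z'_k\to G_k$ be a morphism. If $b\circ a$ is defined over $K$, then so is $b$. Indeed, $a^*:K[Z']\to K[Z]$ is an injective $K$-linear map, so an element of $k[Z']$ whose pullback lies in $K[Z]$ lies in $K[Z']$.

Apply this to $a(g,t)=gtg^{-1}$. Formula (4) shows that $\phi_0$ is defined over $K$. Apply it next to $a=F$. Formula (6) shows that $\Phi'$ is defined over $K$. Repeating the argument with $\Phi'$, we find that every $\phi_n$ is defined over $K$.

**Galois descent.** For arbitrary $K$, the $\phi_n$ are thus defined over the separable closure $K_s$. Each element of $\operatorname{Gal}(K_s/K)=\operatorname{Aut}(k/K)$ carries $(\phi_n)$ to another decomposition of $\Phi_k$ into commuting optimal homomorphisms, because $G$, $\Phi$, $F$, $T$ and $e$ are defined over $K$. By uniqueness it fixes every $\phi_n$. So the $\phi_n$ are defined over $K$. This completes the proof of the Theorem. ∎

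## 6. Scope

We check that the Theorem covers the exact setting of [MT], and then extend it.

**Strongly standard groups satisfy (H).** Such a group is separably isogenous to $G_1=C_{G_0}(\Delta)^\circ$. Here $G_0$ is the product of a torus and a semisimple group in very good characteristic, and $\Delta\subset G_0$ is of multiplicative type. Condition (H) is geometric and invariant under separable isogeny, so we need only consider $G_1$ over $k$.

By Herpel [He, Theorem 1.1], the property "every closed subgroup scheme has smooth centralizer" holds for reductive groups in very good characteristic, and it implies that $p$ is good. This property passes from $G_0$ to $G_1$, since $C_{G_1}(A)$ is open in $C_{G_0}(A\Delta)$ for each subgroup scheme $A\subset G_1$. Taking $A$ to be the height-one subgroup generated by $X$ shows that $C_{G_1}(X)$ is smooth.

**The torus in the definition of "associated" can be taken over $K$.** Assume (H). Let $X$ and $\lambda$ be defined over $K$, and suppose that $\lambda$ is associated with $X$ by means of a maximal torus $S_0$ of $C_G(X)_k$. The $K$-group $Z=C_G(X)\cap C_G(\lambda)$ is smooth, being the fixed-point scheme of a torus acting on a smooth group. The torus $S_0$ is maximal in $Z_k$. A maximal $K$-torus of $Z$ is conjugate to $S_0$ by an element fixing $X$ and $\lambda$, so it serves equally well. Thus our factors are also optimal when the definition is read over $K$, as in [MT].

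**Corollary.** *With optimality defined over $k$ as in §1, the Theorem holds for every connected reductive $K$-group in good characteristic.*

*Proof.* By the Galois descent argument above, it suffices to treat separably closed $K$. Let $q:G\to G_{\rm ad}$ be the adjoint quotient. By (F3), composition with $q$ is a bijection from $\operatorname{Hom}_K(\mathrm{SL}_2,G)$ to $\operatorname{Hom}_K(\mathrm{SL}_2,G_{\rm ad})$. It preserves the following properties in both directions.

* *Commutation.* A commutator map $\mathrm{SL}_2\times\mathrm{SL}_2\to Z(G)$ is multiplicative in each variable, hence trivial.
* *Complete reducibility.* Parabolic subgroups and their Levi subgroups correspond under $q$.
* *Optimality.* The kernel of $dq$ consists of central semisimple elements, so $dq$ is injective on nilpotent elements by Jordan decomposition. Hence $C_G(X)(k)$ is the preimage of $C_{G_{\rm ad}}(dq(X))(k)$. The Levi subgroups in which $X$ and $dq(X)$ are distinguished therefore correspond. Finally, a cocharacter of $(G,G)$ takes values in $(L,L)$ exactly when its image under $q$ takes values in $(qL,qL)$.

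The assertion thus depends only on $G_{\rm ad}$. This is also the adjoint group of a product of general linear groups and simple groups in very good characteristic. Such a product satisfies (H). ∎
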